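# Formal descent along a stratification via primary decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann proved that coherent sheaves on a regular noetherian scheme can be glued from the formal completions along the strata of a strict normal crossings divisor. We give a short direct proof. Primary decomposition embeds every coherent descent datum into the sum of its restrictions to infinitesimal neighbourhoods of the strata, and on each such neighbourhood descent is trivial. No earlier gluing theorem is used. The proof also applies to stratifications of singular schemes.

## 1. Introduction

Let $X$ be a regular noetherian scheme with a strict normal crossings divisor $D$. Hörmann [Hö, Main Theorem 7.6] proved that a coherent sheaf on $X$ is equivalent to a family of coherent modules on the completions along the strata, with gluing isomorphisms over iterated completions that satisfy a cocycle condition.

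**Previous results.** Gluing along one closed subscheme and its complement goes back to Artin [Ar] and Ferrand–Raynaud [FR]. It was extended by Beauville–Laszlo [BL], Moret-Bailly [MB], Ben-Bassat–Temkin [BT] and Bhatt [Bh].

The only proof of the normal crossings theorem that I know in the literature is Hörmann's. In the arXiv version, whose numbering I follow, it has four parts:

1. descent criteria for morphisms of diagrams in a bifibered category (§§1–3);
2. the gluing theorem for one divisor, with a full faithfulness statement after further localizations and completions (§6);
3. a reduction from sheaves to modules (Lemmas 4.1 and 7.4);
4. an induction that splits one stratum at a time, using a Grothendieck fibration between categories of chains (§7).

There are related theorems for other coverings, proved with ∞-categories or model categories. Groechenig [Gr] treats Beilinson's adèles. Hennion–Porta–Vezzosi [HPV] treat flags of closed substacks by iterating a one-step gluing theorem. Balchin–Greenlees [BG] and Ayala–Mazel-Gee–Rozenblyum [AMR] prove reconstruction theorems for stable categories.

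**What is new.** The proof below needs none of the four parts above. It treats all strata at once and works directly on $X$. The one-divisor theorem is a special case of the result and is not an input. Beyond basic properties of the rings, the proof rests on two observations:

- A descent datum restricted to an infinitesimal neighbourhood of one stratum comes from a sheaf on $X$ (Lemma 2).
- A coherent descent datum embeds into a finite sum of such restrictions (Lemma 3).

Regularity and normal crossings are not used, so we obtain a more general theorem.

The ingredients have classical antecedents. The embedding is the one familiar from the theory of injective modules over noetherian rings [Mt]. Lemma 2 is analogous to the contraction argument for Beilinson's adelic resolution [Hu]. The last step is dual to the two-term presentation argument in Serre's GAGA [Se].

**Facts used.** We quote only the following textbook results.

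**(A1)** Let $B$ be a noetherian ring and $\widehat B$ its $I$-adic completion. Then $\widehat B$ is noetherian and flat over $B$, we have $\widehat B/I^n\widehat B=B/I^n$, and $I\widehat B$ lies in the Jacobson radical. The completion of a finite $B$-module $H$ is $\widehat B\otimes_BH$. [Ma, §8]

**(A2)** If $B\to B'$ is a flat map of noetherian rings, then the map $\widehat B\to\widehat{B'}$ of $I$-adic completions is flat. This is the local flatness criterion [Ma, Theorem 22.3]: by (A1), the map is flat modulo every $I^n$, and $I\widehat{B'}$ lies in the Jacobson radical.

**(A3)** Let $B$ be a local ring with maximal ideal $\mathfrak m$, and let $B'$ be a flat $B$-algebra with $\mathfrak mB'\ne B'$. Then $H\to B'\otimes_BH$ is injective for every $B$-module $H$. [Ma, Theorems 7.2 and 7.5]

**(A4)** *Primary decomposition.* A finite module $H$ over a noetherian ring embeds into a finite direct sum of quotients $H_i$ with the following property. There is a prime $\mathfrak q_i$ such that a power of $\mathfrak q_i$ kills $H_i$, and every element outside $\mathfrak q_i$ acts injectively on $H_i$. [Ma, §6]

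**(A5)** A quasi-coherent sheaf on a noetherian scheme is the directed union of its coherent subsheaves. [EGA, 9.4.9]

## 2. The theorem

### Strata

Let $X$ be any noetherian scheme, partitioned into finitely many nonempty locally closed subsets called *strata*. Assume:

- **(S1)** The closure of each stratum is a union of strata.
- **(S2)** $X$ is covered by affine opens $U$ such that, for every stratum $Y$, there is $g_Y\in\mathcal O_X(U)$ with $Y\cap U=\overline Y\cap U_{g_Y}$.

Here $U_g\subset U$ is the open set where $g$ is invertible. Call an affine open as in (S2) *small*. Affine opens of small opens are small, so the small opens form a basis. Order the strata by $Z\le Y$ if $Z\subset\overline Y$.

**The normal crossings case.** Let $X$ be regular and let $D$ have strict normal crossings, with components $D_1,\dots,D_r$. For $J\subset\{1,\dots,r\}$ put
$$D_J=\bigcap_{j\in J}D_j,\qquad D_J^\circ=D_J\setminus\bigcup_{j\notin J}D_j .$$
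At each point, the equations of the components through that point are part of a regular system of parameters. Hence $D_J$ is regular and $D_J^\circ$ is dense in it.

The strata are the nonempty $D_J^\circ$, or their connected components if strata are required to be connected. The closure of a stratum is accordingly $D_J$ or a connected component of $D_J$, and (S1) follows. On an affine open where each $D_j$ has an equation $t_j$, condition (S2) holds with $g_Y=\prod_{j\notin J}t_j$. So Hörmann's setting is covered under either convention.

### Rings

An unadorned $\otimes$ is taken over $\mathcal O_X$. Let $\mathcal I_Y$ be the ideal sheaf of the reduced closed subscheme $\overline Y$. For $n\ge1$, let $K_{Y,n}$ be the direct image on $X$ of $(\mathcal O_X/\mathcal I_Y^n)|_Y$. It is a quasi-coherent $\mathcal O_X$-algebra. On a small open $U=\operatorname{Spec}A$, with $I_Y=\mathcal I_Y(U)$, we have
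$$K_{Y,n}(U)=(A/I_Y^n)[g_Y^{-1}].$$
For an $A$-algebra $B$, put
$$L_YB=\varprojlim_n\,B\otimes_AK_{Y,n}(U).$$
This is the $I_Y$-adic completion of $B[g_Y^{-1}]$.

For a chain of strata $\sigma=\{Y_1>\dots>Y_k\}$, define
$$R_\sigma(U)=L_{Y_1}\cdots L_{Y_k}A,\qquad R_\varnothing(U)=A .$$
This is Hörmann's formula, with his auxiliary open $U'$ taken to be $U_{g_{Y_1}}$. It defines a presheaf on the small opens. Let $\mathcal R_\sigma$ be the associated sheaf on $X$. Sheafifying does not change the values on small opens (see §4), but the proof does not need this.

For $\sigma\subset\tau$, inserting the natural transformations $\mathrm{id}\to L_Y$ for $Y\in\tau\setminus\sigma$ gives an algebra map $\mathcal R_\sigma\to\mathcal R_\tau$. By naturality these maps are transitive.

### Descent data

A *descent datum* $M$ consists of an $\mathcal R_\sigma$-module $M_\sigma$ for each nonempty chain $\sigma$, together with transitive $\mathcal R_\sigma$-linear maps $M_\sigma\to M_\tau$ for $\sigma\subset\tau$ that induce isomorphisms
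$$\mathcal R_\tau\otimes_{\mathcal R_\sigma}M_\sigma\xrightarrow{\ \sim\ }M_\tau. \tag{1}$$
Morphisms are compatible families of $\mathcal R_\sigma$-linear maps. As in [Hö], the datum is *coherent* if each $M_\sigma$ is locally finitely presented over $\mathcal R_\sigma$. The coherent descent data form Hörmann's category $[(\int S,R)\text{-coh-cocart}]$.

Equivalently, one can give the modules $M_Y$ and isomorphisms
$$\rho_{Y,Z}\colon \mathcal R_{Y,Z}\otimes_{\mathcal R_Y}M_Y\xrightarrow{\ \sim\ }\mathcal R_{Y,Z}\otimes_{\mathcal R_Z}M_Z\qquad(Y>Z)$$
that satisfy the cocycle condition over $\mathcal R_{Y,Z,W}$ for $Y>Z>W$. Indeed, (1) supplies such isomorphisms. Conversely, the cocycle condition says that the $\rho_{Y,Z}$ consistently identify the modules $\mathcal R_\sigma\otimes_{\mathcal R_Y}M_Y$ for $Y\in\sigma$, and we take $M_\sigma$ to be this common module.

Every $\mathcal O_X$-module $N$ gives a descent datum $\Phi N=(\mathcal R_\sigma\otimes N)_\sigma$.

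> **Theorem.** Let $X$ be a noetherian scheme with a finite stratification satisfying (S1) and (S2). Then $\Phi$ is an equivalence from the category of coherent $\mathcal O_X$-modules to the category of coherent descent data.

## 3. The proof

On arbitrary modules and descent data, $\Phi$ has the right adjoint
$$\Psi M=\varprojlim_{\sigma\ne\varnothing}M_\sigma,$$
the sheaf of compatible families of sections. Write $\eta_N\colon N\to\Psi\Phi N$ for the unit.

Injectivity and exactness for descent data are always meant componentwise. In this sense $\Psi$ is left exact. Since tensor products are right exact, the componentwise cokernel of a map of coherent descent data is a coherent descent datum.

Write $\sigma\le Y$ if every member of $\sigma$ is $\le Y$. In that case $\sigma\cup Y:=\sigma\cup\{Y\}$ is again a chain.

**Lemma 1 (the rings).** *Let $\sigma$ be a chain, possibly empty.*

*(a) For $U$ small and $x\in U$, the ring $R_\sigma(U)$ is noetherian, and the stalk $\mathcal R_{\sigma,x}$ is flat over both $R_\sigma(U)$ and $\mathcal O_{X,x}$. In particular, $\Phi$ is exact.*

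*(b) The unit $\eta_N$ is injective for every $\mathcal O_X$-module $N$.*

*(c) Let $K=K_{Y,n}$. If $\sigma\not\le Y$, then $\mathcal R_\sigma\otimes K=0$. If $\sigma\le Y$, then $\mathcal R_\sigma\otimes K\to\mathcal R_{\sigma\cup Y}\otimes K$ is an isomorphism. In particular, $K\cong\mathcal R_Y\otimes K$.*

*Proof.* (a) By (A1), $R_\sigma(U)$ is noetherian and flat over $\mathcal O_X(U)$. For small $V\subset U$, the map $R_\sigma(U)\to R_\sigma(V)$ arises from the flat map $\mathcal O_X(U)\to\mathcal O_X(V)$ by repeatedly localizing and completing both sides. It is therefore flat by (A2). Now pass to the colimit over $V\ni x$.

(b) Let $x$ lie in the stratum $Y$. The flat $\mathcal O_{X,x}$-algebra $\mathcal R_{Y,x}$ maps to $(K_{Y,1})_x$, and hence to the residue field of $x$. So $N_x\to(\mathcal R_Y\otimes N)_x$ is injective by (A3).

(c) It suffices to check this for the rings attached to a small open $U=\operatorname{Spec}A$.

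Suppose $Z\in\sigma$ and $Z\not\le Y$. Then $Z\cap\overline Y=\varnothing$ by (S1), so $I_Y$ generates the unit ideal in $K_{Z,1}(U)=R_Z(U)/I_ZR_Z(U)$. Since $I_ZR_Z(U)$ lies in the Jacobson radical, $I_Y$ generates the unit ideal in $R_Z(U)$, and hence in the $R_Z(U)$-algebra $R_\sigma(U)$. This gives the vanishing.

Suppose $\sigma\le Y$. We may assume $Y\notin\sigma$. Then $R_{\sigma\cup Y}(U)=L_YR_\sigma(U)$, and the claim follows from (A1). ∎

**Lemma 2 (descent on one thickened stratum).** *Let $K=K_{Y,n}$.*

*(a) For every descent datum $M$, there is an isomorphism $\Phi(M_Y\otimes K)\cong M\otimes K$.*

*(b) For every $\mathcal O_X$-module $N$, the unit $\eta_{N\otimes K}$ is an isomorphism.*

*Proof.* Put $M'=M\otimes K$ and $E=M'_Y$. By (1) and Lemma 1(c),
$$M'_\sigma=0\ \text{ if }\sigma\not\le Y,\qquad M'_\sigma\xrightarrow{\ \sim\ }M'_{\sigma\cup Y}\ \text{ if }\sigma\le Y. \tag{2}$$
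Define $s_\sigma\colon E\to M'_\sigma$ to be zero in the first case. In the second case, let it be the composite
$$E=M'_Y\longrightarrow M'_{\sigma\cup Y}\xleftarrow{\ \sim\ }M'_\sigma .$$
These maps are compatible with each inclusion $\sigma\subset\tau$. If $\tau\le Y$, this is transitivity of the transition maps, and otherwise $M'_\tau=0$. Moreover, (2) forces every compatible family $(m_\sigma)$ to satisfy $m_\sigma=s_\sigma(m_Y)$. Thus the projection $\Psi M'\to E$ is an isomorphism, with inverse $s=(s_\sigma)$.

(a) By adjunction, $s$ gives a morphism $\Phi E\to M'$. Its $Y$-component is the multiplication map $\mathcal R_Y\otimes E\to E$. This is left inverse to $E\to\mathcal R_Y\otimes E$, which is an isomorphism by Lemma 1(c). So the $Y$-component is an isomorphism. By (1), so is the component at every chain containing $Y$. Both $M'$ and $\Phi E=\Phi(M_Y)\otimes K$ satisfy (2), so all components are isomorphisms.

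(b) Take $M=\Phi N$, so that $M'=\Phi(N\otimes K)$. The composite of $\eta_{N\otimes K}$ with the isomorphism $\Psi M'\to E$ is the natural map $N\otimes K\to\mathcal R_Y\otimes N\otimes K$. This is an isomorphism by Lemma 1(c). ∎

Put $K_n=\prod_YK_{Y,n}$, a finite product over all strata.

**Lemma 3 (embedding).** *Let $\sigma$ be a chain, possibly empty, and let $G$ be a locally finitely presented $\mathcal R_\sigma$-module. Then $G\to G\otimes K_n$ is injective for all sufficiently large $n$.*

*Proof.* As $X$ is quasi-compact, we may work on a small open $U=\operatorname{Spec}A$ on which $G$ is the cokernel of a finite matrix with entries in the noetherian ring $B=R_\sigma(U)$. Let $H$ be the cokernel of the same matrix over $B$. At $x\in U$, the stalk of $G\to G\otimes K_n$ is obtained from
$$H\longrightarrow H\otimes_AK_n(U)=\prod_Y\,(H/I_Y^nH)[g_Y^{-1}] \tag{3}$$
by the flat base change $B\to\mathcal R_{\sigma,x}$. So it suffices to show that (3) is injective for large $n$.

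Choose $H\hookrightarrow\bigoplus_iH_i$ and primes $\mathfrak q_i$ as in (A4). Let $n$ be large enough that $\mathfrak q_i^nH_i=0$ for all $i$. The image of $\mathfrak q_i$ in $\operatorname{Spec}A$ lies in some stratum $Y$. For this stratum, $I_YB\subset\mathfrak q_i$ and $g_Y\notin\mathfrak q_i$. Hence the map
$$H_i\longrightarrow(H_i/I_Y^nH_i)[g_Y^{-1}]=H_i[g_Y^{-1}]$$
is injective. An element of the kernel of (3) therefore maps to zero in every $H_i$, and so it is zero. ∎

### Proof of the theorem

*Full faithfulness.* By adjunction, it suffices to show that $\eta_N$ is an isomorphism for coherent $N$. Lemma 3, with $\sigma=\varnothing$, gives an exact sequence $0\to N\to E\to Q\to0$ with $E=N\otimes K_n$. Since $\Psi\Phi$ is left exact, we obtain a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
0&\to&N&\to&E&\to&Q\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\Psi\Phi N&\to&\Psi\Phi E&\to&\Psi\Phi Q .
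\end{array}$$
The middle vertical map is an isomorphism by Lemma 2(b). The right one is injective by Lemma 1(b). Hence the left one is an isomorphism.

*Essential surjectivity.* We first show that every coherent descent datum $M$ embeds into $\Phi N$ for some coherent sheaf $N$. There are finitely many chains, so Lemmas 3 and 2(a) give, for large $n$,
$$M\hookrightarrow M\otimes K_n\cong\Phi E,\qquad E=\bigoplus_YM_Y\otimes K_{Y,n}.$$
Since $\mathcal R_Y\otimes K_{Y,n}\cong K_{Y,n}$, each summand of $E$ is locally the cokernel of a map $K_{Y,n}^{\oplus a}\to K_{Y,n}^{\oplus b}$. Thus $E$ is quasi-coherent.

By (A5) and flatness, $\Phi E$ is the directed union of the $\Phi N$, where $N$ runs through the coherent subsheaves of $E$. The finitely many modules $M_\sigma$ are locally finitely generated and $X$ is quasi-compact. So $M\subset\Phi N$ for one such $N$.

Now apply the same statement to the coherent descent datum $\Phi N/M$. This gives an exact sequence
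$$0\longrightarrow M\longrightarrow\Phi N\longrightarrow\Phi N'$$
with $N$ and $N'$ coherent. By full faithfulness, the last map is $\Phi(u)$ for some $u\colon N\to N'$. Since $\Phi$ is exact, $M\cong\Phi(\ker u)$, and $\ker u$ is coherent. ∎

## 4. A remark on the definition

For completeness, we check that $\mathcal R_\sigma(U)=R_\sigma(U)$ for small $U$. This was not used above.

We show, by induction on the length of $\sigma$, that
$$U\longmapsto R_\sigma(U)\otimes_{\mathcal O_X(U)}N(U)$$
is a sheaf on the small opens for every quasi-coherent $N$. The case $\sigma=\varnothing$ is standard. The sheaf condition need only be checked for finite covers, so it is preserved by directed colimits. By (A5) we may therefore assume that $N$ is coherent. Let $Y$ be the largest member of $\sigma$, and put $\sigma'=\sigma\setminus\{Y\}$. By (A1),
$$R_\sigma(U)\otimes_{\mathcal O_X(U)}N(U)=\varprojlim_n\,R_{\sigma'}(U)\otimes_{\mathcal O_X(U)}(K_{Y,n}\otimes N)(U).$$
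By induction the right side is a limit of sheaves, and hence a sheaf.
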